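\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=20mm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

\title{A transport proof of the $L_p$ functional\\ Busemann-Petty centroid inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The functional inequality of Haddad, Jim\'enez and Silva contains both the sharp Sobolev inequality and the $L_p$ Busemann-Petty centroid inequality. We give a short proof of it, with the sharp constant and the equality cases, which assumes neither of these and uses no symmetrization. The new step is a spherical average of the Brenier map. It takes values in a multiple of the moment body, and its derivative is a positive average of the derivative of the Brenier map.

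\medskip
\noindent\textbf{Keywords.} Moment body, Busemann-Petty centroid inequality, Brenier map
\end{abstract}

\section{Introduction}

Sharp affine inequalities for functions on $\R^n$ are usually obtained by combining an analytic argument with an affine isoperimetric inequality for convex bodies. Examples are the affine Sobolev inequalities \cite{Z,LYZ02,HJM} and the moment-entropy inequalities \cite{LYZ04}. The geometric input is the $L_p$ Busemann-Petty centroid inequality or one of its consequences, and it is proved separately by Steiner symmetrization.

The main theorem of Haddad, Jim\'enez and Silva \cite{HJS} is of this kind. Their proof takes as known the centroid inequality for star bodies, the $L_p$ mixed volume inequality, and the convexification of level sets from \cite{LYZ02}, which rests on the $L_r$ Minkowski problem. To these it adds an extension to compact domains and a sharp inequality for distribution functions.

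Here we prove their theorem with a single outside tool, the Brenier map and its Monge-Amp\`ere equation. The extremal profiles are
\[
G_{p,\lambda}(t)=\begin{cases}(1+t^p)^{\frac1{\lambda-1}}&\text{if }\lambda<1,\\[2pt] (1-t^p)_+^{\frac1{\lambda-1}}&\text{if }\lambda>1,\end{cases}
\qquad
F_r(t)=\begin{cases}(1+t^{\frac r{r-1}})^{1-\frac nr}&\text{if }r>1,\\[2pt] \mathbf 1_{[0,1]}(t)&\text{if }r=1.\end{cases}
\]

\begin{teo}\label{main}
Let $p\ge1$, $1\le r<n$, $q=\frac{nr}{n-r}$ and $\lambda\in(\frac n{n+p},1)\cup(1,\infty)$. Let $f\in L^q(\R^n)$ be locally Lipschitz with $\nabla f\in L^r$, and let $g\ge0$ be such that $g$, $g^\lambda$ and $|y|^pg$ are integrable on $\R^n$. Assume that neither function is zero almost everywhere. Then
\begin{equation}\label{mainineq}
\int_{\R^n}\left(\int_{\R^n}g(y)|\langle\nabla f(x),y\rangle|^pdy\right)^{r/p}dx\ \ge\ C\,\|g\|_1^{\frac{[(n+p)(\lambda-1)+p]r}{np(\lambda-1)}}\|g\|_\lambda^{-\frac{\lambda r}{(\lambda-1)n}}\|f\|_q^r,
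\end{equation}
with $C$ given by \eqref{const} and evaluated in Remark \ref{values}. This constant is best possible even among compactly supported $f\in C^1$ and compactly supported continuous $g$. For $r=1$ the inequality is strict. For $r>1$ equality holds if and only if, almost everywhere,
\[
g(y)=a\,G_{p,\lambda}(|Ay|),\qquad f(x)=b\,F_r(c\,|A(x-x_0)|)
\]
for some $a,c>0$, $b\ne0$, $x_0\in\R^n$ and $A\in GL_n(\R)$.
\end{teo}

In \cite[Theorem 1.1]{HJS}, $f$ is $C^1$, $g$ is continuous and both have compact support. We allow a larger class so that the extremals belong to it. We have also corrected the description of the extremals in the arXiv version. The exponent of $F_r$ is misprinted there as $1-\frac rn$, and $c$, $x_0$ and the sign of $b$ must be free, since \eqref{mainineq} is invariant under dilating, translating and negating $f$.

\section{Notation and tools from Convex Geometry and transport}

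The hypotheses of Theorem \ref{main} are in force throughout; in particular $n\ge2$. We write $B$ for the open Euclidean unit ball and $\omega_n$ for its volume. All convex bodies are origin-symmetric. A convex body $K$ has support function $h_K$, norm $\|\cdot\|_K$ and volume radius
\[
\rho(K)=(\vol(K)/\omega_n)^{1/n}.
\]
The gradient $\nu_K=\nabla\|\cdot\|_K$ exists almost everywhere, is homogeneous of degree $0$, and satisfies $h_K(\nu_K)=1$. If $u,v\ge0$ and $v$ is homogeneous of degree $0$, polar coordinates give
\begin{equation}\label{polar}
\int_{\R^n}u(\|x\|_K)\,v(x)\,dx=n\int_0^\infty u(t)\,t^{n-1}dt\int_Kv(x)\,dx.
\end{equation}
The moment body $M_pg$ is the convex body with
\[
h_{M_pg}(\xi)^p=\int_{\R^n}g(y)|\langle\xi,y\rangle|^pdy,
\]
and $M_pK=M_p\mathbf 1_K$. Put $\beta=\frac{p\lambda}{n(\lambda-1)}$ and $N(g)=\|g\|_1^{1+\beta}\|g\|_\lambda^{-\beta}$. Then \eqref{mainineq} reads
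\[
\int_{\R^n}h_{M_pg}(\nabla f)^r\,dx\ge C\,N(g)^{r/p}\|f\|_q^r .
\]
For $a>0$ and $A\in GL_n(\R)$, a change of variables and the relation $\beta-\beta/\lambda=p/n$ give
\begin{equation}\label{scale}
M_p(a\,g\circ A)=\Big(\frac a{|\det A|}\Big)^{1/p}A^{-1}M_pg,\qquad N(a\,g\circ A)=a\,|\det A|^{-1-\frac pn}N(g).
\end{equation}

Let $m=\int_B|y_1|^pdy$, so that $\gamma=\frac{(n+p)m}{n\omega_n}$ is the mean of $|y_1|^p$ over the unit sphere. With $f_0=F_r(|\cdot|)$ and $g_0=G_{p,\lambda}(|\cdot|)$, the constants are
\begin{equation}\label{const}
S=\begin{cases}\|\nabla f_0\|_r^r/\|f_0\|_q^r&\text{if }r>1,\\ n\omega_n^{1/n}&\text{if }r=1,\end{cases}
\qquad \mu=\frac{\int g_0(y)|y|^pdy}{N(g_0)},\qquad C=S\,(\gamma\mu)^{r/p}.
\end{equation}
The integrals converge because $r<n$ and $\lambda>\frac n{n+p}$.

As in \cite{HJS}, Theorem \ref{main} is the combination of two statements. Both are proved in full below. The first is the sharp Sobolev inequality for a general norm \cite{AFTL,CNV}.

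\begin{teo}\label{sob}
For every convex body $K$,
\[
\int_{\R^n}h_K(\nabla f)^r\,dx\ge S\,\rho(K)^r\|f\|_q^r.
\]
For $r=1$ the inequality is strict. For $r>1$ equality holds if and only if $f(x)=bF_r(c\|x-x_0\|_K)$ with $b\neq0$, $c>0$, $x_0\in\R^n$.
\end{teo}

\begin{teo}\label{mom}
We have $\rho(M_pg)^p\ge\gamma\mu\,N(g)$. Equality holds if and only if $g=a\,g_0\circ A$ almost everywhere, with $a>0$ and $A\in GL_n(\R)$.
\end{teo}

The difficulty of Theorem \ref{mom} lies in the $L_p$ Busemann-Petty centroid inequality, due to Petty \cite{P} for $p=1$ and to Lutwak, Yang and Zhang \cite{LYZ00} in general. Campi and Gronchi \cite{CG} reproved it with shadow systems, and Gardner \cite{G} has recently found a very short proof of their key step. Paouris and Pivovarov \cite{PP} treat densities by rearrangement. The shadow system route also needs the convexity of volume along such systems, a limiting or compactness argument to reach the ball, and a characterization of ellipsoids for the equality case. We replace all of this by one change of variables, built with the same tool that Cordero-Erausquin, Nazaret and Villani \cite{CNV} use for Theorem \ref{sob}.

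\begin{teo}[Brenier \cite{B}, McCann \cite{M95,M97}]\label{BM}
Let $u,v\ge0$ be integrable on $\R^n$ with $\int u=\int v>0$. There is a convex function $\psi$, finite on an open convex set $\Omega$ of full $u\,dx$-measure, such that $\nabla\psi$ pushes $u\,dx$ forward to $v\,dx$. Moreover
\[
u=v(\nabla\psi)\det H\qquad u\,dx\text{-almost everywhere},
\]
where $H$ is the density of the absolutely continuous part of the distributional Hessian $D^2\psi$.
\end{teo}

Recall that $D^2\psi$ is a locally finite measure on $\Omega$ with positive semidefinite values; its trace is $\Delta\psi$. By convexity, $\Omega$ contains every open set on which $u>0$.

To our knowledge, Lemma \ref{avg} and the resulting proof of the centroid inequality are new. The other ingredients are borrowed. The proof of Theorem \ref{sob} is that of \cite{CNV}, which extends Gromov's argument in \cite{MS}; the equality case is shorter here because $f$ is continuous. Lemma \ref{ent} is \cite[Lemma 4.1]{LYZ04}, proved by the usual relative entropy argument for these profiles (compare \cite{DD}). The passage from bodies to functions uses the duality between centroid and polar projection bodies from \cite{LYZ00}, in the way Haddad \cite{H} uses duality for random simplices; see also \cite[Remark 4.1]{HJS}.

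Some related uses of monotone maps should be mentioned. Estimating the Jacobian of an average of such maps is the idea of McCann's proof of the Brunn-Minkowski inequality \cite{M97}. Klartag and Milman \cite{KM} estimate volumes of centroid bodies, up to constants, with the gradient of the logarithmic Laplace transform. Chen, Li, Xi and Xu \cite{CLXX} prove Blaschke-Santal\'o type inequalities by a different transport method, based on maximal spacelike graphs.

Section \ref{prelim} contains four lemmas, among them the centroid inequality. The three theorems are deduced in Section \ref{proofs}.

\section{Preliminary results}\label{prelim}

We shall use the arithmetic-geometric mean inequality twice, in the following form.

\begin{lem}\label{amgm}
Let $\psi$ be convex on an open convex set, let $H$ be as above, and let $Q$ be a positive definite matrix. Then, as measures,
\[
\tr(Q^{-1}D^2\psi)\ge n\,(\det H/\det Q)^{1/n}\,dx.
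\]
If equality holds on a connected open set, then $D^2\psi$ is a constant multiple of $Q$ there.
\end{lem}

\begin{proof}
By a linear change of variables we may take $Q=I$. Then $\Delta\psi\ge\tr H\,dx\ge n(\det H)^{1/n}dx$. Equality forces $D^2\psi$ to have no singular part and $H=\kappa(x)I$. Given $j$, choose $i\ne j$. In the sense of distributions $\partial_j\kappa=\partial_i(\partial_i\partial_j\psi)=0$, so $\kappa$ is constant.
\end{proof}

For $y\in B$ put $\ell(y)=\sqrt{1-|y|^2}$. Up to a null set, the sphere $\mathbb S^{n+1}\subset\R^{n+2}$ is parametrized by
\[
z=(y,\ \ell(y)\cos\theta,\ \ell(y)\sin\theta),\qquad y\in B,\quad 0\le\theta<2\pi.
\]
As in Archimedes' theorem, the area element is $\ell\sqrt{1+|\nabla\ell|^2}\,dy\,d\theta=dy\,d\theta$. Hence $d\sigma=dy\,d\theta/2\pi$ is rotation invariant, and the projection $Pz=y$ pushes $\sigma$ forward to Lebesgue measure on $B$.

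Let $\phi(t)=|t|^{p-1}\sgn t$. For $x\in B$ put $\hat x=(x,\ell(x),0)\in\mathbb S^{n+1}$. By symmetry,
\begin{equation}\label{sym}
\int|\langle\hat x,z\rangle|^p\,d\sigma(z)=m,\qquad\int\phi(\langle\hat x,z\rangle)\,z\,d\sigma(z)=m\hat x .
\end{equation}
To a locally bounded measurable map $T:\R^n\to\R^n$ we associate the average
\[
\Phi_T(x)=\int\phi(\langle\hat x,z\rangle)\,T(Pz)\,d\sigma(z),\qquad x\in B.
\]

\begin{lem}\label{avg}
There is a continuous function $w\ge0$ on $B\times B$, with $w(0,\cdot)>0$ and $\int_Bw(x,y)\,dy=m$ for all $x$, such that for every convex $\psi:\R^n\to\R$ the map $\Phi_{\nabla\psi}$ is $C^1$ and
\begin{equation}\label{key}
D\Phi_{\nabla\psi}(x)=\int_Bw(x,y)\,D^2\psi(dy).
\end{equation}
\end{lem}

\begin{proof}
Define
\[
w(x,y)=\frac{\ell(y)}{2\pi\,\ell(x)}\int_0^{2\pi}\phi\big(\langle x,y\rangle+\ell(x)\ell(y)\cos\theta\big)\cos\theta\,d\theta .
\]
Since $\phi$ is non-decreasing, pairing $\theta$ with $\theta+\pi$ shows that $w\ge0$. For $x=0$ the integrand is $\ell(y)^{p-1}|\cos\theta|^p$, so $w(0,y)>0$. By dominated convergence $w$ is continuous, also for $p=1$. As $w\le\ell(y)/\ell(x)$, it stays continuous when extended by zero to $B\times\R^n$.

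Suppose first that $T$ is smooth. Let $R_t$ be the rotation by the angle $t$ in the plane of $e_i$ and $e_{n+1}$, where $i\le n$, oriented so that $\frac d{dt}\big|_{t=0}PR_tz=z_{n+1}e_i$. For small $t$ we have $R_t\hat x=\widehat{x_t}$, where $x_t=x+(t\,\ell(x)+O(t^2))e_i$. By the invariance of $\sigma$,
\[
\Phi_T(x_t)=\int\phi(\langle\hat x,z\rangle)\,T(PR_tz)\,d\sigma(z).
\]
Differentiating at $t=0$ and dividing by $\ell(x)$, we get
\[
\partial_i\Phi_T(x)=\frac1{\ell(x)}\int\phi(\langle\hat x,z\rangle)\,z_{n+1}\,\partial_iT(Pz)\,d\sigma(z)=\int_Bw(x,y)\,\partial_iT(y)\,dy.
\]
For $T(y)=y$, \eqref{sym} gives $\Phi_T(x)=mx$. Therefore $\int_Bw(x,y)\,dy=m$.

Now take $T=\nabla\psi*\eta_\varepsilon$, with $\eta_\varepsilon$ an even, compactly supported mollifier. As $\varepsilon\to0$, $T\to\nabla\psi$ in $L^1(B)$, so $\Phi_T\to\Phi_{\nabla\psi}$ uniformly. By the continuity of $w$, the derivative $D\Phi_T(x)=\int(w(x,\cdot)*\eta_\varepsilon)(y)\,D^2\psi(dy)$ converges locally uniformly to the right-hand side of \eqref{key}.
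\end{proof}

The $L_p$ Busemann-Petty centroid inequality follows by a change of variables.

\begin{lem}\label{bp}
For every convex body $L$ we have $\rho(M_pL)^p\ge m\,\rho(L)^{n+p}$, with equality only if $L$ is an ellipsoid.
\end{lem}

\begin{proof}
By homogeneity assume $\vol(L)=\omega_n$. Apply Theorem \ref{BM} to $\mathbf 1_B$ and $\mathbf 1_L$, so that $\det H=1$ almost everywhere in $B$. As $L$ is bounded, $\psi|_B$ is Lipschitz, and we extend it to a finite convex function on $\R^n$. Let $\Phi=\Phi_{\nabla\psi}$.

The map $z\mapsto\nabla\psi(Pz)$ pushes $\sigma$ forward to Lebesgue measure on $L$. So H\"older's inequality and \eqref{sym} give $\langle\Phi(x),\xi\rangle\le m^{1-1/p}\,h_{M_pL}(\xi)$ for all $\xi$, that is,
\[
\Phi(B)\subset m^{1-1/p}M_pL.
\]
By \eqref{key}, the matrix $Q=D\Phi(x)$ is positive definite for every $x$ in the convex set $B$. Hence $\Phi$ is injective. Moreover, by Lemma \ref{amgm},
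\begin{equation}\label{jac}
n=\tr(Q^{-1}Q)=\int_Bw(x,y)\,\tr(Q^{-1}D^2\psi)(dy)\ge n\,m\,(\det Q)^{-1/n}.
\end{equation}
Thus $\det D\Phi\ge m^n$, and
\[
m^{n-n/p}\vol(M_pL)\ge\vol(\Phi(B))=\int_B\det D\Phi\,dx\ge m^n\omega_n .
\]
This says that $\rho(M_pL)^p\ge m$.

If equality holds, the continuous function $\det D\Phi$ is identically $m^n$, so \eqref{jac} is an equality at $x=0$. Since $w(0,\cdot)>0$, Lemma \ref{amgm} shows that $\nabla\psi$ is affine on $B$. Hence $L$ is an ellipsoid.
\end{proof}

The last lemma accounts for the parameter $\lambda$.

\begin{lem}\label{ent}
For every convex body $L$,
\[
\int_{\R^n}g(y)\|y\|_L^p\,dy\ge\mu\,\rho(L)^{-p}N(g),
\]
with equality only if $g=a\,G_{p,\lambda}(c\|\cdot\|_L)$ almost everywhere, for some $a,c>0$.
\end{lem}

\begin{proof}
By \eqref{polar} and the definition of $\mu$, equality holds for $G=G_{p,\lambda}(\|\cdot\|_L)$. Replacing $g$ by $a\,g(c\,\cdot)$ multiplies both sides by $ac^{-n-p}$. Since $\lambda\ne1$, we may therefore assume $\int g=\int G$ and $\int g^\lambda=\int G^\lambda$. Let $\tau=\sgn(\lambda-1)$. The function $t\mapsto\tau t^\lambda/\lambda$ is strictly convex, so
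\[
\frac\tau\lambda\,(g^\lambda-G^\lambda)\ \ge\ \tau\,G^{\lambda-1}(g-G)\ \ge\ (\tau-\|y\|_L^p)(g-G),
\]
and the first inequality is strict where $g\ne G$. The second is an identity where $G>0$; elsewhere it holds because $\tau=1\le\|y\|_L$. Integrating, we get $\int g\|y\|_L^p\,dy\ge\int G\|y\|_L^p\,dy$, with equality only if $g=G$ almost everywhere.
\end{proof}

\section{Proof of the main results}\label{proofs}

Fix a radial $\chi\in C_c^\infty(\R^n)$ with $\mathbf 1_B\le\chi\le1$, and put $\chi_R=\chi(\cdot/R)$. Since $\frac1r=\frac1q+\frac1n$,
\begin{equation}\label{cut}
\|f\,\nabla\chi_R\|_r\le\|\nabla\chi\|_n\,\|f\|_{L^q(\{|x|\ge R\})}\longrightarrow0\qquad\text{as }R\to\infty.
\end{equation}

\subsection{Proof of Theorem \ref{sob}}

Let $F=F_r(\|\cdot\|_K)$. Replacing $f$ by $|f|$ and rescaling, we may assume $f\ge0$, $\vol(K)=\omega_n$ and $\|f\|_q=\|F\|_q$. Apply Theorem \ref{BM} to $f^q$ and $F^q$, and let $U$ be the open set $\{f>0\}$. Put $r'=\frac r{r-1}\in(1,\infty]$ and $s=q(1-\frac1n)=1+\frac q{r'}$. Let $J$ be the norm of $f^{s-1}\|\nabla\psi\|_K$ in $L^{r'}(U)$. It does not depend on $f$: we have $J=1$ if $r=1$, and $J^{r'}=\int F^q\|y\|_K^{r'}dy<\infty$ if $r>1$. We claim that
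\begin{equation}\label{chain}
\begin{split}
n\int F^s\,dx=n\int_Uf^s(\det H)^{1/n}dx&\le\int_Uf^s\,d\Delta\psi\\
&\le-s\int_Uf^{s-1}\langle\nabla f,\nabla\psi\rangle\,dx\le sJ\,\|h_K(\nabla f)\|_r .
\end{split}
\end{equation}
The identity follows from $\int F^s=\int_Uf^qF(\nabla\psi)^{-q/n}$ and the Monge-Amp\`ere equation. The first inequality is Lemma \ref{amgm}. The last is H\"older's inequality, which also shows that $f^{s-1}\langle\nabla f,\nabla\psi\rangle$ is integrable. For the middle one, the function $\chi_R(f^s-\varepsilon)_+$ is Lipschitz with compact support in $U$, so integration by parts gives
\[
\int_U\chi_R(f^s-\varepsilon)_+\,d\Delta\psi\le-s\int_{\{f^s>\varepsilon\}}\chi_Rf^{s-1}\langle\nabla f,\nabla\psi\rangle\,dx+J\,\|f\,h_K(\nabla\chi_R)\|_r .
\]
Let $\varepsilon\to0$ and $R\to\infty$, and use Fatou's lemma, dominated convergence and \eqref{cut}.

For $r=1$, \eqref{chain} says $\int h_K(\nabla f)\ge n\omega_n=S\|f\|_q$. For $r>1$, an integration by parts gives
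\[
n\int F^s\,dx=s\int F^{s-1}\|x\|_K\,h_K(\nabla F)\,dx=sJ\,\|h_K(\nabla F)\|_r .
\]
Here H\"older's inequality is an equality because $h_K(\nabla F)=|F_r'(\|x\|_K)|$ and $|F_r'(t)|^r$ is proportional to $t^{r'}F_r(t)^q$. So \eqref{chain} and \eqref{polar} yield $\|h_K(\nabla f)\|_r^r\ge\|h_K(\nabla F)\|_r^r=S\|f\|_q^r$. Equality holds for $F$, hence for its multiples, dilates and translates.

Conversely, suppose that equality holds, and let $U_0$ be a component of $U$. By Lemma \ref{amgm} and the Monge-Amp\`ere equation, there are $c>0$ and $x_0$ such that
\[
\nabla\psi(x)=c(x-x_0),\qquad f(x)=c^{n/q}F(c(x-x_0))\qquad\text{for almost every }x\in U_0.
\]
For $r=1$ this makes $f$ a positive constant on $U_0$. So for every $r$ the continuous function $f$ is bounded away from zero on bounded subsets of $U_0$. But $f$ vanishes on $\partial U_0$, whence $U_0=\R^n$. For $r=1$ this contradicts $f\in L^q$. For $r>1$ it gives the stated form, since the original function has no zeros and so has constant sign. \qed

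\subsection{Proof of Theorem \ref{mom}}

We first read off Minkowski's inequality from Theorem \ref{sob} with $r=1$. Let $K,M$ be convex bodies. Take $f_j=u_j(\|\cdot\|_M)$, where $u_j$ is smooth, non-increasing, equal to $1$ on $[0,1]$ and to $0$ on $[1+\frac1j,\infty)$. By \eqref{polar},
\begin{equation}\label{fj}
\int h_K(\nabla f_j)\,dx\to n\int_Mh_K(\nu_M)\,dx,\qquad\|f_j\|_{\frac n{n-1}}\to\vol(M)^{\frac{n-1}n}.
\end{equation}
So the mean of $h_K(\nu_M)$ over $M$ is at least $\rho(K)/\rho(M)$, and by Jensen's inequality
\begin{equation}\label{mink}
\frac1{\vol(M)}\int_Mh_K(\nu_M)^p\,dx\ge\frac{\rho(K)^p}{\rho(M)^p}.
\end{equation}

Now let $M=M_pg$, and define a convex body $L$ by
\[
\|y\|_L^p=\frac1{\vol(M)}\int_M|\langle\nu_M(x),y\rangle|^p\,dx .
\]
This defines a norm, since no directional derivative of $\|\cdot\|_M$ vanishes almost everywhere. We integrate this formula against $g$ and against $\mathbf 1_L$. By Fubini's theorem, $h_M(\nu_M)=1$ and Lemma \ref{ent},
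\[
1=\int g(y)\|y\|_L^p\,dy\ge\mu\,\rho(L)^{-p}N(g).
\]
By \eqref{polar}, Fubini's theorem, \eqref{mink} and Lemma \ref{bp},
\[
\frac{n\omega_n}{n+p}\,\rho(L)^n=\int_L\|y\|_L^p\,dy=\frac1{\vol(M)}\int_Mh_{M_pL}(\nu_M)^p\,dx\ge\frac{\rho(M_pL)^p}{\rho(M)^p}\ge\frac{m\,\rho(L)^{n+p}}{\rho(M)^p}.
\]
Together these give $\rho(M)^p\ge\gamma\,\rho(L)^p\ge\gamma\mu\,N(g)$.

Equality forces equality in Lemmas \ref{bp} and \ref{ent}. Then $L$ is an origin-symmetric ellipsoid and $g=aG_{p,\lambda}(c\|\cdot\|_L)$, which has the form $a\,g_0\circ A$. Conversely, $M_pg_0$ is a ball with $\rho(M_pg_0)^p=\int g_0|y_1|^pdy=\gamma\mu N(g_0)$, and by \eqref{scale} equality persists for $a\,g_0\circ A$. \qed

\subsection{Proof of Theorem \ref{main}}

By Theorem \ref{sob} with $K=M_pg$, and then Theorem \ref{mom},
\[
\int h_{M_pg}(\nabla f)^r\,dx\ge S\,\rho(M_pg)^r\|f\|_q^r\ge S(\gamma\mu)^{r/p}N(g)^{r/p}\|f\|_q^r .
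\]
This is \eqref{mainineq}, and it is strict for $r=1$. For $r>1$, equality means that $g=a\,g_0\circ A$ and $f(x)=bF_r(c\|x-x_0\|_{M_pg})$. For such $g$, \eqref{scale} shows that $\|x\|_{M_pg}$ is a constant multiple of $|Ax|$. This gives the stated extremals.

It remains to see that compact supports do not improve the constant. For $g=\chi_Rg_0$ the body $M_pg$ is a ball, so the left-hand side of \eqref{mainineq} is $\rho(M_pg)^r\|\nabla f\|_r^r$, and $\rho(M_pg)^p/N(g)\to\gamma\mu$ as $R\to\infty$. The quotient $\|\nabla f\|_r^r/\|f\|_q^r$ tends to $S$ along $f=\chi_Rf_0$ if $r>1$, by \eqref{cut}. It tends to $S$ along $f=f_j$ if $r=1$, by \eqref{fj} with $K=M=\overline B$. All these functions have compact support, with $f\in C^1$ and $g$ continuous. \qed

\begin{rmk}\label{values}
The factors of $C=S(\gamma\mu)^{r/p}$ reduce to Beta integrals. For $r>1$, $S$ is the constant of Aubin \cite{A} and Talenti \cite{T}, and $\gamma$ is a standard spherical mean:
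\[
S=n\Big(\frac{n-r}{r-1}\Big)^{r-1}\left(\frac{\omega_n\,\Gamma(\frac nr)\,\Gamma(n+1-\frac nr)}{\Gamma(n)}\right)^{r/n},\qquad
\gamma=\frac{\Gamma(\frac n2)\,\Gamma(\frac{p+1}2)}{\sqrt\pi\,\Gamma(\frac{n+p}2)}.
\]
With $\tau=\sgn(\lambda-1)$ we have $g_0^\lambda=(1-\tau|y|^p)g_0$, while integration by parts gives $\int g_0^\lambda=|\beta|\int g_0|y|^p$. Hence
\[
\mu=\frac1{|1+\beta|}\Big(\frac\beta{1+\beta}\Big)^{\beta/\lambda}\|g_0\|_1^{-p/n},\qquad
\|g_0\|_1=\frac{n\omega_n}p\cdot\begin{cases}\mathrm B\big(\frac np,\frac1{1-\lambda}-\frac np\big)&\text{if }\lambda<1,\\[3pt] \mathrm B\big(\frac np,\frac\lambda{\lambda-1}\big)&\text{if }\lambda>1,\end{cases}
\]
where $\mathrm B$ is the Beta function.
\end{rmk}

\end{document}
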